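\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title[Rarita-Schwinger fields via the Clifford bundle]{Rarita-Schwinger fields on nearly K\"{a}hler manifolds via the Clifford bundle}
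\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ohno and Tomihisa that Rarita-Schwinger fields on a compact strict nearly K\"{a}hler 6-manifold correspond to harmonic 3-forms. The Killing spinor turns a spinor-valued 1-form into a differential form of mixed degree, and it turns the Rarita-Schwinger equation into $(d+\delta)u=Nu$, where $N$ is the constant $(-1)^k(k-3)$ in degree $k$. One integration by parts solves this equation. The same operator also determines the infinitesimal deformations of the Killing spinor.
\end{abstract}

\maketitle

\section{Introduction}

A Rarita-Schwinger field is a spinor-valued 1-form annihilated by both the Clifford contraction and the twisted Dirac operator. These fields originate in the theory of particles of spin $3/2$ \cite{RS}. Unlike harmonic spinors, they can exist on compact manifolds of positive scalar curvature. Wang \cite{Wang} met them in the deformation theory of Einstein metrics, and expressed them by harmonic forms on several classes of manifolds with parallel spinors. Homma and Semmelmann \cite{HS} extended these results and gave examples with positive Einstein constant. B\"{a}r and Mazzeo \cite{BM} showed that the number of independent Rarita-Schwinger fields on a compact manifold is not bounded in terms of the dimension.

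This paper concerns strict nearly K\"{a}hler 6-manifolds. They carry a real Killing spinor $\kappa$ in place of a parallel spinor. Their Rarita-Schwinger fields were determined by Ohno and Tomihisa \cite{OT}, whose method was later applied to nearly parallel $\mathrm{G}_2$-manifolds by Ohno \cite{Ohno}. The proof in \cite{OT}, which is the only one we know of, compares the twisted Dirac operators of the Levi-Civita and the canonical Hermitian connection, as well as their squares. It then splits the equation into $\SU(3)$-components, converts these into exterior equations by means of identities from \cite{MS} and further ones of the same kind, and concludes with Verbitsky's theorem \cite{Verbitsky} on the type of harmonic forms.

Our proof needs none of these tools. It has three steps. In Section \ref{sec:prelim}, we use $\kappa$ to regard a spinor-valued 1-form as an endomorphism of the spinor bundle, that is, as a differential form $u$ of mixed degree. In Section \ref{sec:comparison}, the Leibniz rule converts the Rarita-Schwinger equation into $(d+\delta)u=Nu$, where $N=(-1)^k(k-3)$ on $k$-forms. In Section \ref{sec:main}, we observe that two consecutive values of $N$ never have a positive product, which forces both sides to vanish. This gives the theorem, with an explicit isomorphism. Below, $Q$ denotes the Rarita-Schwinger operator.

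\begin{maintheorem}[\cite{OT}]\label{thmA}
Let $(M,g,J)$ be a compact strict nearly K\"{a}hler 6-manifold. Then
\[
\sigma\longmapsto\phi_\sigma,\qquad \phi_\sigma(X)=\sigma\cdot X\cdot\kappa,
\]
is an isomorphism from the space of harmonic 3-forms onto the space of Rarita-Schwinger fields. In particular, $\dim\ker Q=b_3(M)$.
\end{maintheorem}

Apart from the existence of $\kappa$ and the structure of the Clifford algebra, the proof of the isomorphism uses only integration by parts and Lichnerowicz's vanishing theorem.

The second theorem of \cite{OT} comes from another eigenvalue of the operator $d+\delta-N$, as we show in Section \ref{sec:appl}. Normalize the scalar curvature to $30$. Write $K_+$ for the space of Killing spinors with Killing number $\frac12$, and $E(12)$ for the space of co-closed primitive $(1,1)$-forms $\eta$ with $\Delta\eta=12\eta$.

\begin{maintheorem}[\cite{OT}]\label{thmB}
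On a compact strict nearly K\"{a}hler 6-manifold, the infinitesimal deformations of the Killing spinor $\kappa$ form a space isomorphic to $E(12)\oplus K_+$.
\end{maintheorem}

The space $E(12)$ first appeared in the work of Moroianu, Nagy and Semmelmann \cite{MNS} on deformations of nearly K\"{a}hler structures.

Several ideas that we use are older. It is classical that $d+\delta$ is the Dirac operator of the Clifford bundle \cite{LM}, and the passage from spinor-valued 1-forms to differential forms is modelled on the case of parallel spinors \cite{Wang,HS}. Killing spinors have long served to relate fields of different spin in Kaluza-Klein supergravity; see \cite{DNP}. The splitting of the spinor bundle by $\kappa$ is standard, and is also used in \cite{Foscolo,OT}. The argument that a harmonic 3-form annihilates $\kappa$ is a special case of one due to Hijazi \cite{Hijazi}. Our contribution is the reduction of the whole problem to the operator $d+\delta-N$, together with the computation of its kernel.

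\section{Preliminaries}\label{sec:prelim}

Manifolds are connected and without boundary. We identify vectors with 1-forms, write $\{e_i\}$ for a local oriented orthonormal frame, and sum over repeated frame indices. The Clifford relation is $X\cdot Y+Y\cdot X=-2g(X,Y)$, and $\nabla$ is always induced by the Levi-Civita connection.

\subsection{Rarita-Schwinger fields}

Let $(M^n,g)$ be a spin manifold with spinor bundle $S_{1/2}$ and Dirac operator $D$. We recall Lichnerowicz's theorem: if $M$ is compact and $\scal>0$, then $\ker D=0$, because $D^2=\nabla^*\nabla+\frac14\scal$ \cite[Chapter II, \S8]{LM}.

For a spinor-valued 1-form $\phi$, put
\[
\Pi\phi=e_i\cdot\phi(e_i),\qquad
(D_{TM}\phi)(X)=e_j\cdot(\nabla_{e_j}\phi)(X),\qquad
\dv\phi=(\nabla_{e_i}\phi)(e_i).
\]
We call $\phi$ a \emph{Rarita-Schwinger field} if
\[
\Pi\phi=0\quad\text{and}\quad D_{TM}\phi=0 .
\]
The \emph{Rarita-Schwinger operator} $Q$ acts on sections of $S_{3/2}=\ker\Pi$. It is $D_{TM}$ followed by the orthogonal projection onto $S_{3/2}$. The following known lemma is needed only for the last sentence of Theorem \ref{thmA}. We include a proof for completeness.

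\begin{lemma}[{\cite[Proposition 4.1]{HS}}]\label{lem:Q}
On a compact Einstein spin manifold with $n\ge3$ and $\scal>0$, the kernel of $Q$ is the space of Rarita-Schwinger fields.
\end{lemma}

\begin{proof}
Rarita-Schwinger fields clearly lie in $\ker Q$. For any $\phi$ with $\Pi\phi=0$ we have
\begin{equation}\label{eq:div}
\Pi D_{TM}\phi=-2\dv\phi,\qquad \dv D_{TM}\phi=D\dv\phi .
\end{equation}
The first formula is the Clifford relation. The second is the Ricci identity, whose curvature term $\frac12\Ric(e_i)\cdot\phi(e_i)$ is a multiple of $\Pi\phi$. If $Q\phi=0$, then $D_{TM}\phi$ is orthogonal to $\ker\Pi$, so $(D_{TM}\phi)(X)=X\cdot\chi$ for a spinor field $\chi$. Now \eqref{eq:div} gives $\dv\phi=\frac n2\chi$ and $D\chi=\frac n2D\chi$. Hence $\chi=0$ by Lichnerowicz's theorem.
\end{proof}

\subsection{Nearly K\"{a}hler manifolds}\label{sub:NK}

The real Clifford algebra of $\R^6$ is the full matrix algebra $\End\R^8$ \cite[Chapter I, \S4]{LM}. A spin 6-manifold therefore has a real spinor bundle $S$ of rank 8, with $S_{1/2}=S\otimes\C$, and Clifford multiplication is a parallel isomorphism
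\begin{equation}\label{eq:End}
\wedge^*M\cong\End S .
\end{equation}
Vectors act on $S$ by skew-symmetric maps. The operators defined above are complexifications of real operators, so we work with real spinors and real forms. The complex version of Theorem \ref{thmA} follows by tensoring with $\C$.

An almost Hermitian 6-manifold $(M,g,J)$ is \emph{strict nearly K\"{a}hler} if $(\nabla_XJ)X=0$ for all $X$ and $\nabla J\neq0$. We use the following standard facts \cite{Gray,Grunewald,Bar}; see also \cite[Section 2.3]{Foscolo}. The metric is Einstein with positive scalar curvature, and we rescale it so that $\scal=30$. The manifold has a natural $\SU(3)$-structure. This determines a spin structure and a unit spinor $\kappa\in\Gamma(S)$ whose stabilizer in $\Spin(6)$ is the structure group $\SU(3)$, and which satisfies
\begin{equation}\label{eq:Killing}
\nabla_X\kappa=\tfrac12X\cdot\kappa .
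\end{equation}
As in \cite{OT}, spinors refer to the spin structure that carries $\kappa$; for the others, see Remark \ref{rem:spin}. The volume form is parallel and anticommutes with vectors, so $\kappa'\coloneqq\vol\cdot\kappa$ satisfies
\begin{equation}\label{eq:Killing2}
\nabla_X\kappa'=-\tfrac12X\cdot\kappa' .
\end{equation}
From now on, $M$ is a compact strict nearly K\"{a}hler 6-manifold with this normalization.

\subsection{Algebraic results}

To a form $u$ of mixed degree we associate the spinor-valued 1-form
\[
\phi_u(X)\coloneqq u\cdot X\cdot\kappa .
\]
Let $W\coloneqq\{u\in\wedge^*M\mid u\cdot\kappa=u\cdot\kappa'=0\}$.

\begin{lemma}\label{lem:W}
The spinors $\kappa,\kappa',e_1\cdot\kappa,\dots,e_6\cdot\kappa$ form an orthonormal frame of $S$, and $u\mapsto\phi_u$ is a bundle isomorphism $W\to S\otimes T^*M$.
\end{lemma}

\begin{proof}
The seven endomorphisms $e_1,\dots,e_6,\vol$ are orthogonal, have square $-1$, and anticommute. Hence each of them, and each product of two distinct ones, is skew-symmetric. This proves the first claim. By \eqref{eq:End}, there is exactly one form with prescribed values on this frame, which proves the second.
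\end{proof}

Next, define $Nu\coloneqq\frac12e_j\cdot u\cdot e_j$. For a monomial $u=e_{i_1}\cdots e_{i_k}$ with distinct indices and a fixed $j$, the product $e_j\cdot u\cdot e_j$ is $(-1)^ku$ if $j\in\{i_1,\dots,i_k\}$, and is $-(-1)^ku$ otherwise. Summing over $j$, we get
\begin{equation}\label{eq:N}
N=c_k\coloneqq(-1)^k(k-3)\quad\text{on }\wedge^kM .
\end{equation}
Directly from the definitions, we also have
\begin{equation}\label{eq:Pi}
\Pi\phi_u=2(Nu)\cdot\kappa .
\end{equation}

\section{Comparison of differential operators}\label{sec:comparison}

Since $X\cdot u=X\wedge u-X\mathbin{\lrcorner}u$, we have $e_j\cdot\nabla_{e_j}u=(d+\delta)u$, where $\delta$ is the co-differential. We compare $D$ and $D_{TM}$ with the operator
\[
L\coloneqq d+\delta-N
\]
on forms of mixed degree.

\begin{proposition}\label{prop:key}
For every $u\in\Omega^*M$ and every vector $X$,
\begin{align}
(Lu)\cdot\kappa&=D(u\cdot\kappa)-\Pi\phi_u,\label{eq:key1}\\
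(Lu)\cdot\kappa'&=D(u\cdot\kappa'),\label{eq:key2}\\
(Lu)\cdot X\cdot\kappa&=(D_{TM}\phi_u)(X)+X\cdot u\cdot\kappa.\label{eq:key3}
\end{align}
\end{proposition}

\begin{proof}
The Leibniz rule, together with \eqref{eq:Killing} and \eqref{eq:Killing2}, gives
\[
D(u\cdot\kappa)=(du+\delta u+Nu)\cdot\kappa,\qquad
D(u\cdot\kappa')=(du+\delta u-Nu)\cdot\kappa'.
\]
In view of \eqref{eq:Pi}, these are \eqref{eq:key1} and \eqref{eq:key2}. In the same way, using $X\cdot e_j=-e_j\cdot X-2g(X,e_j)$, we obtain
\begin{align*}
(D_{TM}\phi_u)(X)
&=e_j\cdot(\nabla_{e_j}u)\cdot X\cdot\kappa+\tfrac12e_j\cdot u\cdot X\cdot e_j\cdot\kappa\\
&=(du+\delta u)\cdot X\cdot\kappa-(Nu)\cdot X\cdot\kappa-X\cdot u\cdot\kappa,
\end{align*}
which is \eqref{eq:key3}.
\end{proof}

\section{Rarita-Schwinger fields on nearly K\"{a}hler manifolds}\label{sec:main}

We first compute the kernel of $L$. This step is valid on any compact Riemannian 6-manifold.

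\begin{lemma}\label{lem:ker}
The kernel of $L$ is the space of harmonic 3-forms.
\end{lemma}

\begin{proof}
Harmonic 3-forms lie in $\ker L$ because $c_3=0$. Conversely, let $Lu=0$, and let $u_k$ be the component of $u$ of degree $k$, with $u_{-1}=u_7=0$. Then
\begin{equation}\label{eq:degree}
du_{k-1}+\delta u_{k+1}=c_ku_k\qquad(0\le k\le6).
\end{equation}
Fix $0\le k\le5$ and put $t=(du_k,u_{k+1})_{L^2}=(u_k,\delta u_{k+1})_{L^2}$. Pair the equation of degree $k+1$ with $du_k$, and the equation of degree $k$ with $\delta u_{k+1}$. Since exact forms are orthogonal to co-exact forms, we get
\begin{equation}\label{eq:norms}
\|du_k\|^2=c_{k+1}t,\qquad\|\delta u_{k+1}\|^2=c_kt .
\end{equation}
The product of these two numbers is $-(k-2)(k-3)t^2\le0$. So one of the forms $du_k$ and $\delta u_{k+1}$ vanishes. Then $t=0$ by its definition, and both forms vanish by \eqref{eq:norms}. Thus every $u_k$ is closed and co-closed, and \eqref{eq:degree} gives $u_k=0$ for $k\ne3$.
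\end{proof}

\begin{theoremA}
The map $\sigma\mapsto\phi_\sigma$ is an isomorphism from the space of harmonic 3-forms on $M$ onto the space of Rarita-Schwinger fields. In particular, $\dim\ker Q=b_3(M)$.
\end{theoremA}

\begin{proof}
Let $\sigma$ be a harmonic 3-form. Then $L\sigma=0$ and $N\sigma=0$, so $\Pi\phi_\sigma=0$ by \eqref{eq:Pi}. By \eqref{eq:key1} and \eqref{eq:key2}, the spinors $\sigma\cdot\kappa$ and $\sigma\cdot\kappa'$ lie in $\ker D$. They vanish by Lichnerowicz's theorem, that is, $\sigma\in\Gamma(W)$. Now \eqref{eq:key3} gives $D_{TM}\phi_\sigma=0$. Hence $\phi_\sigma$ is a Rarita-Schwinger field, and the map is injective by Lemma \ref{lem:W}.

Conversely, let $\phi$ be a Rarita-Schwinger field. By Lemma \ref{lem:W}, $\phi=\phi_u$ for some $u\in\Gamma(W)$. For this $u$, every term on the right-hand sides of \eqref{eq:key1}--\eqref{eq:key3} is zero. So $Lu$ annihilates a frame of $S$, and $Lu=0$ by \eqref{eq:End}. By Lemma \ref{lem:ker}, $u$ is a harmonic 3-form.

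The formula for $\dim\ker Q$ follows from Lemma \ref{lem:Q} and the Hodge theorem.
\end{proof}

\begin{remark}\label{rem:spin}
If $M$ is not simply connected, it may have other spin structures. Their real spinor bundles are $S\otimes\ell$, where $\ell$ is a flat Euclidean line bundle. Since $\wedge^*M\otimes\ell\cong\Hom(S,S\otimes\ell)$, the proof applies without change to $\ell$-valued forms. It identifies the Rarita-Schwinger fields of such a spin structure with $H^3(M;\ell)$.
\end{remark}

\section{Examples and Applications}\label{sec:appl}

\subsection{Examples}

As noted in \cite{OT}, Theorem \ref{thmA} shows that strict nearly K\"{a}hler metrics on $S^6$, $\C P^3$ and $\SU(3)/T^2$ have no non-zero Rarita-Schwinger fields. On $S^3\times S^3$ the space of these fields has dimension two, both for the homogeneous structure and for the one constructed by Foscolo and Haskins \cite{FH}. Our isomorphism gives a basis. If $\sigma\ne0$ is a real harmonic 3-form, then $\sigma$ and $\ast\sigma$ are independent because $\ast^2=-1$, so the space is spanned by
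\[
X\mapsto\sigma\cdot X\cdot\kappa\qquad\text{and}\qquad X\mapsto(\ast\sigma)\cdot X\cdot\kappa .
\]

\subsection{Infinitesimal deformations of Killing spinors}

For a field $\beta$ of endomorphisms of $TM$, put $\Psi_\beta(X)=\beta(X)\cdot\kappa$ and $\delta\beta=-(\nabla_{e_i}\beta)(e_i)$. In our normalization, Wang's definition reads as follows.

\begin{definition}[\cite{Wang}]
An \emph{infinitesimal deformation} of $\kappa$ is a pair $(\beta,\dot\kappa)$, where $\dot\kappa\in K_+$ and $\beta$ is a field of symmetric endomorphisms with
\begin{equation}\label{eq:def}
\tr\beta=0,\qquad\delta\beta=0,\qquad D_{TM}\Psi_\beta=3\Psi_\beta .
\end{equation}
\end{definition}

\begin{theoremB}
The infinitesimal deformations of $\kappa$ form a space isomorphic to $E(12)\oplus K_+$.
\end{theoremB}

\begin{proof}
We must identify the symmetric solutions of \eqref{eq:def} with $E(12)$.

Write $\Psi_\beta=\phi_u$ with $u\in\Gamma(W)$. As an endomorphism of $S$, the form $u$ acts as $\beta$ on $TM\cdot\kappa$ and as zero on $\kappa$ and $\kappa'$. Every symmetric element of $W$ preserves $TM\cdot\kappa$. So the trace-free symmetric fields $\beta$ correspond exactly to the trace-free symmetric sections $u$ of $W$. Transposition acts on $k$-forms by $(-1)^{k(k+1)/2}$, so the symmetric forms have degrees $0$, $3$ and $4$. A monomial of degree $3$ or $4$ anticommutes with some $e_j$, and hence is trace-free. Moreover, $(\sigma+\tau)\cdot\kappa'=\vol\cdot(\tau-\sigma)\cdot\kappa$ for a 3-form $\sigma$ and a 4-form $\tau$. The sections in question are therefore
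\begin{equation}\label{eq:u}
u=\sigma+\tau,\qquad\sigma\in\Omega^3M,\quad\tau\in\Omega^4M,\quad\sigma\cdot\kappa=\tau\cdot\kappa=0 .
\end{equation}

For such $u$, we have $\Pi\phi_u=2\tau\cdot\kappa=0$. Proposition \ref{prop:key} then shows that $Lu\in\Gamma(W)$ and $D_{TM}\phi_u=\phi_{Lu}$. Hence the last equation of \eqref{eq:def} is equivalent to $Lu=3u$. It also implies $\delta\beta=0$, since by \eqref{eq:div} it gives
\[
0=\dv\Psi_\beta=-(\delta\beta)\cdot\kappa-\tfrac12(\tr\beta)\kappa=-(\delta\beta)\cdot\kappa .
\]
Sorted by degree, $Lu=3u$ reads $\delta\sigma=0$, $\delta\tau=3\sigma$, $d\sigma=4\tau$, $d\tau=0$. Equivalently,
\begin{equation}\label{eq:tau}
\sigma=\tfrac13\delta\tau,\qquad d\tau=0,\qquad\Delta\tau=12\tau .
\end{equation}
Whenever \eqref{eq:tau} holds, the Leibniz rule gives $D(\tau\cdot\kappa)=3\sigma\cdot\kappa+\tau\cdot\kappa$. So the condition $\sigma\cdot\kappa=0$ in \eqref{eq:u} follows from $\tau\cdot\kappa=0$.

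Thus the symmetric solutions of \eqref{eq:def} correspond to the closed 4-forms $\tau$ with $\Delta\tau=12\tau$ and $\tau\cdot\kappa=0$. In terms of the 2-form $\eta=\ast\tau=\pm\vol\cdot\tau$, these conditions are $\delta\eta=0$, $\Delta\eta=12\eta$ and $\eta\cdot\kappa=0$. The last one says that $\eta$ lies in the Lie algebra $\mathfrak{su}(3)$ of the stabilizer of $\kappa$, that is, $\eta$ is a primitive $(1,1)$-form. Together they say that $\eta\in E(12)$.
\end{proof}

\end{document}
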